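\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\BE}{{\mathbb E}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cE}{{\mathcal E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\numberwithin{equation}{section}

\begin{document}
\title{On strictly jammed hyperfluctuating sphere packings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Torquato and Stillinger conjectured in 2003 that every saturated and strictly jammed infinite packing of identical spheres is hyperuniform. We disprove this conjecture in each dimension $d\in\{2,\ldots,6\}$. Our packings are stationary and ergodic and have no rattlers. They are even hyperfluctuating: the variance of the number of spheres in a window of radius $r$ grows like $r^{2d-1}$. Following an idea of Klatt and Last, we let random hyperplanes carry the disorder. Here the hyperplanes support defects that change the density, leave no room for a further sphere and transmit pressure. In three dimensions we also obtain a counterexample whose variance is proportional to the volume.
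\end{abstract}

\section{Introduction}\label{sintro}

Let $P$ be a subset of $\R^d$ whose points have mutual distances at least $\delta>0$. We call $P$ a {\em packing} and identify it with the balls of diameter $\delta$ centred at its points. The packing is {\em saturated} if no ball can be added, that is if every point of $\R^d$ has distance less than $\delta$ from $P$. It is {\em strictly jammed} \cite{TS01} if the balls cannot be moved, alone or collectively, even when the container may be deformed without increasing its volume. Section \ref{sjam} makes this precise. Now let $\Phi$ be a stationary random packing and write $\Phi(W)$ for the number of its points in $W\subset\R^d$. Then $\Phi$ is {\em hyperuniform} if
\begin{align}\label{esigma}
\sigma^2:=\lim_{r\to\infty}\frac{\Var[\Phi(rW)]}{V_d(rW)}
\end{align}
vanishes, where $W$ is the unit ball and $V_d$ denotes volume. It is {\em hyperfluctuating} if $\sigma^2=\infty$.

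In the paper that introduced hyperuniformity, Torquato and Stillinger \cite{TS03} conjectured that {\em every saturated and strictly jammed infinite packing of identical spheres is hyperuniform}; see also \cite{AZHT16,T18}. Saturation is needed because a crystal with sparse random vacancies can remain strictly jammed; see \cite{SST03} for such packings. Strict jamming excludes {\em rattlers}, that is balls which can move inside a cage. The conjecture has prompted much numerical work. Support was found in \cite{DST05,ZJT11}, while deviations from hyperuniformity were reported in \cite{WOT15,IBP17}. Simulated packings are finite and typically contain rattlers, and it was argued in \cite{AZHT16} that the large ones are not exactly jammed. These studies therefore do not decide the conjecture. We are not aware of an earlier proof or counterexample in any dimension $d\ge2$.

A related belief concerned {\em number rigidity}, where the points outside a bounded set determine the number of points inside. Klatt and Last \cite{KL22} showed that this kind of rigidity does not force hyperuniformity. Their points lie on random hyperplanes. The configuration on each hyperplane is locked by its far away parts, but the number of hyperplanes remains free. A window of radius $r$ meets of the order of $r$ hyperplanes, each carrying of the order of $r^{d-1}$ points, and this gives a variance of order $r^{2d-1}$.

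In this paper we apply their idea to mechanical rigidity. The task is to find defects which can be placed freely along hyperplanes, which change the density, and which preserve both saturation and exact jamming. In the plane we use a grain boundary between two triangular crystals (Section \ref{splane}). In three dimensions we replace three balls of the hexagonal close packing by one (Section \ref{sspace}), and we do so along the planes of an isotropic Poisson process. In dimensions four to six we stack lattice layers at two different distances (Section \ref{slayers}). Theorem \ref{tmain} shows that the resulting packings are saturated, strictly jammed and hyperfluctuating, so that the conjecture is false for $2\le d\le6$. Theorem \ref{tfinite} gives a counterexample in $\R^3$ with $0<\sigma^2<\infty$.

\section{Jamming of infinite packings}\label{sjam}

Let $B(x,r)$ be the closed ball with centre $x$ and radius $r$, and let $B_r:=B(0,r)$. A {\em contact} of a packing $P$ is a pair $\{x,y\}\subset P$ with $|x-y|=\delta$. A {\em field} is a map $u\colon P\to\R^d$. Its {\em extension} at a contact is
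\begin{align*}
e_u(x,y):=\langle u(x)-u(y),x-y\rangle .
\end{align*}
The field is a {\em flex} if all extensions are non-negative, so that the velocities $u$ create no overlap to first order. It is {\em trivial} if it is the restriction of an {\em infinitesimal isometry} $x\mapsto Ax+b$ with $A$ skew-symmetric. It has {\em strain} $E$ (a matrix) if $u(x)=Ex+o(|x|)$ as $|x|\to\infty$. In this case $\tr E$ is the rate of change of volume.

We say that $P$ is {\em strictly jammed} if it has the following three properties.
\begin{enumerate}
\item[(J1)] There is an $\varepsilon>0$ such that $u=0$ is the only finitely supported field with $|u|\le\varepsilon$ for which the points $x+u(x)$ have mutual distances at least $\delta$.
\item[(J2)] If a flex $u$ has strain $E$ with $\tr E\le0$, then $E$ is skew-symmetric and the sum of $e_u$ over the contacts in $B_r$ is $o(r^d)$.
\item[(J3)] A field all of whose extensions vanish is trivial.
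\end{enumerate}

\begin{remark}\label{rdef}\rm
Strict jamming is usually defined for finite or periodic systems. We have chosen the above definition so that it covers the natural readings for infinite ones.

Property (J1) is {\em uniform stability} \cite{BBC98}. It excludes rattlers and all collective motions of finitely many balls. Property (J2) excludes every macroscopic compression and shear.

A packing with period lattice $\Lambda$ is strictly jammed in the sense of \cite{DTSC04,CSS14} if each flex $u$ with $\tr E\le0$ and $\Lambda$-periodic $u(x)-Ex$ is trivial. Such a flex has periodic extensions. They vanish by (J2), and (J3) applies. Hence our definition implies the usual one for every period lattice. The same argument applies to a random flex of a random packing, provided that it has a strain with $\tr E\le 0$ and that the contacts marked by their extensions are stationary.

One cannot require in (J2) that every such $u$ be trivial, since any packing has a bounded flex that pulls two half-spaces apart.
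\end{remark}

A {\em stress} on $P$ is a real function $w$ on the contacts which is in equilibrium, that is
\begin{align}\label{eequi}
\sum_{y:\,|x-y|=\delta}w(x,y)(x-y)=0,\quad x\in P.
\end{align}
The {\em tensor} of a finite set of contacts is $\sum w(x,y)(x-y)(x-y)^\top$. We call $w$ {\em isotropic} if there is a $p>0$ such that, for each smooth $\psi\colon\R^d\to\R$ with compact support,
\begin{align}\label{eiso}
\lim_{r\to\infty}r^{-d}\sum_{\{x,y\}}\psi\Big(\frac{x+y}{2r}\Big)w(x,y)(x-y)(x-y)^\top=p\Big(\int\psi\Big)I .
\end{align}
For bounded $w$ this holds whenever $\R^d$ can be tiled by cells of bounded diameter, and each contact can be assigned to a cell within bounded distance, such that the tensor of each cell is $pI$ times its volume.

The next proposition extends a known criterion to aperiodic packings. The combination of (J3) with a positive stress goes back to Roth and Whiteley \cite{RW81}. Isotropic stresses are used for periodic strict jamming in \cite{CSS14}.

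\begin{proposition}\label{pcrit}
Let $\cP$ be a translation invariant family of saturated packings with a common $\delta$. Assume the following.
\begin{enumerate}
\item[{\rm(a)}] Each sequence in $\cP$ whose members contain $0$ has a subsequence which, on every ball, eventually coincides with one fixed $P\in\cP$.
\item[{\rm(b)}] Each $P\in\cP$ satisfies {\rm(J3)}.
\item[{\rm(c)}] Each $P\in\cP$ has an isotropic stress with values in a compact subset of $(0,\infty)$.
\end{enumerate}
Then each $P\in\cP$ is strictly jammed.
\end{proposition}

\begin{proof}
We first localize (J3). We claim that there is an $R\ge8\delta$ such that, for all $P\in\cP$ containing $0$, a field with zero extensions in $B_R$ is trivial on $P\cap B_{8\delta}$. Suppose not. By (a) there is then a $P\in\cP$ for which each of the spaces
\[
F_k:=\{\text{fields on $P\cap B_k$ with zero extensions}\},\quad k\ge 8\delta,
\]
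contains an element that is non-trivial on $B_{8\delta}$. For fixed $j$, the restrictions of $F_k$ to $B_j$ form a decreasing sequence of finite-dimensional spaces. They stabilize at a space $G_j$, and restriction maps $G_{j+1}$ onto $G_j$. Hence some field on all of $P$ has zero extensions and is non-trivial on $B_{8\delta}$. This contradicts (b).

Fix $P\in\cP$ and a field $u$. Below, $c$ denotes constants that do not depend on $u$. For $x\in P$ let $t_x$ be the sum of $|e_u|$ over the contacts in $B(x,R)$. By (a), only finitely many patterns $(P-x)\cap B_R$ occur. The claim and linear algebra therefore yield infinitesimal isometries $m_x$ with
\begin{align}\label{elocal}
|u-m_x|\le c\,t_x\quad\text{on } P\cap B(x,8\delta).
\end{align}
We take $m_x=0$ if $u$ vanishes on this set.

By saturation, the convex hull of $P\cap B(x,4\delta)$ contains $B(x,2\delta)$. So if $|x-y|\le4\delta$, the affine map $m_x-m_y$ and its derivative are bounded by $c(t_x+t_y)$ on $B(x,2\delta)$. Saturation also provides a smooth partition of unity $(\chi_x)_{x\in P}$ with uniformly bounded gradients and with $\chi_x$ supported by $B(x,2\delta)$. Put $v:=\sum_x\chi_xm_x$ and $T_x:=\sum_{|y-x|\le4\delta}t_y$. Then
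\begin{align}\label{einter}
|v-m_x|+|Dv-Dm_x|\le c\,T_x\quad\text{on } B(x,2\delta).
\end{align}
In particular, the symmetric part of $Dv$ satisfies $|\sym Dv|\le cT_x$ there.

We now prove (J1). Let $u$ be as in (J1) and put $Q:=\sum_{\{x,y\}}|u(x)-u(y)|^2$, where the sum is over all contacts. Since $v$ has compact support, Korn's inequality gives $\int|Dv|^2\le2\int|\sym Dv|^2$. Together with \eqref{elocal} and \eqref{einter} this shows that
\begin{align*}
Q\le c\sum_x\big(|Dm_x|^2+t_x^2\big)\le c\int|Dv|^2+c\sum_xT_x^2\le c\sum e_u^2\le c\,\varepsilon\sum|e_u| .
\end{align*}
The displaced balls do not overlap, so $2e_u(x,y)+|u(x)-u(y)|^2\ge0$. Thus the negative parts of the extensions sum to at most $Q/2$. For the stress $w$ from (c), equation \eqref{eequi} gives $\sum we_u=0$, and hence $\sum|e_u|\le cQ$. We obtain $Q\le c\,\varepsilon Q$, so that $Q=0$ if $\varepsilon$ is small. By (b), $u$ is trivial. Being finitely supported, it vanishes.

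Finally let $u$ be as in (J2) and put $z(x):=u(x)-Ex$. Take a smooth $\psi\ge0$ with compact support and $\psi\ge1$ on $B_1$. Write $\psi_r(x,y):=\psi((x+y)/2r)$. By \eqref{eequi},
\begin{align*}
\sum_{\{x,y\}}\psi_r\,w\,e_z=\sum_x\Big\langle z(x),\sum_y\big(\psi_r(x,y)-\psi(x/r)\big)w(x,y)(x-y)\Big\rangle .
\end{align*}
On the right there are $O(r^d)$ non-zero terms, each of size $o(r)\,O(1/r)$. Hence \eqref{eiso} gives
\begin{align*}
\sum_{\{x,y\}}\psi_r\,w\,e_u=p\,r^d\,\tr E\int\psi+o(r^d).
\end{align*}
All terms on the left are non-negative and $\tr E\le0$. So the extensions in $B_r$ sum to $o(r^d)$. It follows that $\int_{B_r}|\sym Dv|=o(r^d)$. Using \eqref{elocal}, \eqref{einter} and the convex hull property, we also get $\int_{B_r}|v(y)-Ey|\,dy=o(r^{d+1})$. Integration by parts now shows that $\int\psi(y/r)(Dv(y)-E)\,dy=o(r^d)$. Taking symmetric parts yields $\sym E=0$.
\end{proof}

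Each of the following families is parametrized, up to translations, by configurations over a finite alphabet, and a bounded part of a packing depends on finitely many letters. Assumption (a) therefore holds by a diagonal argument, and we do not mention it again.

\section{Grain boundaries in the plane}\label{splane}

In this section $d=2$ and $\delta^2=28$. We write $[X,Y]$ for the point $(X,\sqrt3\,Y)$, whose squared length is $X^2+3Y^2$. The vectors
\begin{align*}
v_1:=[-5,1],\qquad v_2:=[4,2],\qquad v_3:=v_1+v_2=[-1,3]
\end{align*}
have length $\delta$. They span a triangular lattice which contains $v_2-2v_1=[14,0]$.

A {\em row} is a translate of $14\Z\times\{0\}$. A {\em grain} of size $N$ and type $+$ consists of $N+1$ rows, each obtained from the one below by adding $[-5,1]$. It is a strip of a triangular lattice with contact vectors $\pm v_1,\pm v_2,\pm v_3$. A grain of type $-$ is the mirror image, with step $[5,1]$.

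Fix an integer $n\ge5$ with $n\equiv2\pmod3$. Given a sequence $(N_i)_{i\in\Z}$ in $\{n,n+3\}$, we stack grains of sizes $N_i$ and alternating types. The lowest row of each grain is obtained from the top row of the preceding grain by adding
\begin{align*}
[7,2\sqrt2-1].
\end{align*}
Let $\cP_2$ be the family of all translates of such sets. The two lattice orientations are those of the classical $\Sigma7$ grain boundary \cite{SB95}. The offset is chosen so that the grains interlock.

\begin{proposition}\label{pplane}
Each $P\in\cP_2$ is a saturated and strictly jammed packing.
\end{proposition}

\begin{proof}
{\em Contacts.} Consider a grain of type $+$ and the grain above it. The other case is the mirror image. Count the rows of both grains from the interface, starting with $0$. Row $i$ of the upper grain and row $j$ of the lower grain differ by
\[
[7+5(i-j),\,2\sqrt2-1+i+j]\quad\text{modulo }[14,0].
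\]
The squared distance exceeds $49$ if $i+j=0$, and it exceeds $3(2\sqrt2+1)^2>28$ if $i+j\ge2$. For $i+j=1$ its minimum is $4+24=28$. Hence $P$ is a packing, and each interface has two contacts per period. Their vectors are
\begin{align*}
b:=[-2,2\sqrt2]\quad(j=0),\qquad a:=[2,2\sqrt2]\quad(j=1).
\end{align*}
At the bottom of a grain of type $+$, the lowest row has a contact in direction $-b$ and the next row has one in direction $-a$.

{\em Saturation.} Since $2\sqrt2-1<1.84$, the $Y$-coordinate of any point of the plane is within $0.92$ of that of some row. If the point has horizontal distance at most $5$ from a centre in this row, its squared distance from that centre is at most $25+3(0.92)^2<28$. Otherwise it has horizontal distance at most $4$ from a centre in an adjacent row of the same grain, and $16+3(1.92)^2<28$.

{\em Property} (J3). Let $u$ have zero extensions. A grain of type $+$ is covered by the rhombi $\{x,x+v_1,x+v_2,x+v_3\}$, with $x$ in its lowest $N-2$ rows. Each rhombus consists of two triangles of contacts, so $u$ is trivial on it. The rhombus at $x$ shares an edge with those at $x+v_1$ and $x+v_2$. As $N-2\ge3$ and $v_2-2v_1=[14,0]$, these relations connect all rhombi. Thus $u$ is given on each grain by one infinitesimal isometry.

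Let $m$ be the difference of these isometries for two adjacent grains. Then $\langle m(x),a\rangle=0$ for all $x$ in a row. Since $a$ is not horizontal, $m$ has no rotational part. The constant $m$ is orthogonal to $a$ and $b$, and so $m=0$.

{\em The stress.} Put $s:=1/\sqrt2$. Each contact across an interface gets the weight $\kappa:=7s/2$. Note that
\begin{align}\label{eforces}
\kappa b=(2+s)v_1+\tfrac{5-s}2v_2,\qquad \kappa a=(2-s)v_1+\tfrac{5+s}2v_2 .
\end{align}
Consider a grain of type $+$ and size $N$, and number its rows $0,\ldots,N$ from the top. Let $w_k(j)$, $0\le j\le N-k$, be the weight of the contacts with vector $v_k$ between rows $j+k$ and $j$. Put $w_k(j):=0$ for other $j$. Equation \eqref{eequi} requires that
\begin{align}\label{erow}
\sum_{k=1}^3\big(w_k(j)-w_k(j-k)\big)v_k
\end{align}
equals $\kappa b,\ \kappa a,\ -\kappa a,\ -\kappa b$ for $j=0,\ 1,\ N-1,\ N$, and vanishes for all other $j$.

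Let $g:=(3-s)/4$. As a first step we set
\begin{align*}
w_1(0)&=w_1(N-1)=2+s-g,\\
w_1(1)&=w_1(N-2)=w_2(0)=w_2(N-2)=1+g,
\end{align*}
and give all other $w_1(j),w_2(j)$ in the range the value $1$. We set $w_3(j)=3-2g$ if $j\equiv1\pmod 3$ and $w_3(j)=g$ otherwise. Since $v_3=v_1+v_2$, the values of \eqref{erow} for $j=0,1,2$ are
\begin{align*}
(2+s)v_1+(1+2g)v_2,\qquad (2-s)v_1+(4-2g)v_2,\qquad 0 .
\end{align*}
By \eqref{eforces} these are the required ones. For $3\le j\le N-3$ each term of \eqref{erow} vanishes. The last three rows follow from the symmetry $w_k(j)=w_k(N-k-j)$, which holds because $N\equiv2\pmod3$.

As a second step we make the stress isotropic. With $\lambda:=(1-s)/2$, we add
\begin{align*}
-\lambda(1,2,2,1),\qquad -\lambda(1,1,1),\qquad \lambda(1,1)
\end{align*}
to the first entries of $w_1$, $w_2$ and $w_3$, respectively. This changes the coefficients of $v_1$ and $v_2$ in \eqref{erow}, for $j=0,\ldots,4$, by $-\lambda(1,1,0,-1,-1)$, and that of $v_3$ by the opposite amounts. So \eqref{erow} is unchanged. All weights are now at least $\min\{1-2\lambda,g\}>1/2$. Grains of type $-$ get the mirrored weights.

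With $M:=N-1$, the sums of $w_1,w_2,w_3$ over $j$ are $M+5s$, $M+s$ and $M-s$. Take one horizontal period of the grain together with the two contacts above it. The entries of its tensor are
\begin{align*}
\text{horizontal:}\quad&25(M+5s)+16(M+s)+(M-s)+28s=42(M+4s),\\
\text{vertical:}\quad&3\big((M+5s)+4(M+s)+9(M-s)+56s\big)=42(M+4s),\\
\text{mixed:}\quad&\sqrt3\big(-5(M+5s)+8(M+s)-3(M-s)\big)=-14\sqrt3\,s .
\end{align*}
The corresponding area is $14\sqrt3\,(N+2\sqrt2-1)=14\sqrt3\,(M+4s)$. The mixed entry does not depend on $N$ and has the opposite sign for type $-$. Using two consecutive grains for each cell, we obtain \eqref{eiso} with $p=\sqrt3$. Proposition \ref{pcrit} completes the proof.
\end{proof}

\section{Blocked vacancies in three dimensions}\label{sspace}

In this section $\R^3=\C\times\R$ and $\delta^2=3$. Let $\zeta:=e^{2\pi i/3}$ and $\cE:=\Z[\zeta]$. The lattice $\cE$ is the disjoint union of
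\begin{align*}
C:=(1-\zeta)\cE,\qquad A:=1+C,\qquad B:=-1+C .
\end{align*}
The hexagonal close packing consists of the {\em even layers} $A\times\{2k\sqrt2\}$ and the {\em odd layers} $B\times\{(2k+1)\sqrt2\}$, $k\in\Z$. Define the set of {\em sites}
\begin{align*}
\Gamma:=6\cE\times\{(2k+1)\sqrt2:k\in\Z\}.
\end{align*}
A {\em defect} at the site $(z,t)$ consists in removing the three balls at $(z-\zeta^j,t)$, $j=0,1,2$, and inserting one ball at $(z,t)$. For $S\subset\Gamma$ let $P_S$ be the result of creating a defect at each site of $S$. Let $\cP_3$ be the family of all translates of the sets $P_S$.

\begin{proposition}\label{pspace}
For every $S\subset\Gamma$, the set $P_S$ is a saturated and strictly jammed packing.
\end{proposition}

\begin{proof}
{\em Contacts.} An inserted ball has distance at least $2$ from the remaining balls of its layer. It touches the three balls at $z+\zeta^j$ in each adjacent even layer, and it is further away from all others. So $P_S$ is a packing.

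{\em Saturation.} Suppose that $(y,t)$ has distance at least $\sqrt3$ from $P_S$. The covering radius of $A$ is $1$, and it is attained only on $B\cup C$. The even layers are complete. Therefore $t$ is the height of an odd layer and $y\in B\cup C$. If $y\in B$, then $(y,t)$ either belongs to $P_S$ or has distance $1$ from an inserted ball. If $y\in C$, then either $(y,t)\in S$, or one of the three points $(y-\zeta^j,t)$ is still present, again at distance $1$. Each case is a contradiction.

{\em Property} (J3). Let $u$ have zero extensions. In the hexagonal close packing, the slab between two adjacent layers is tiled face-to-face by regular tetrahedra and octahedra whose edges are contacts. There is one cell for each $q\in\cE$, and its vertices are the balls of the two layers within horizontal distance $1$ of $q$. The middle plane of the slab cuts this cell in a hexagon of circumradius $\sqrt3/2$ about $q$ if $q\in C$. Otherwise the section is a triangle of circumradius $1/2$ about $q$.

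If the cell has a vertex $z-\zeta^j$ with $z\in6\cE$, then $|q-z|\le\sqrt3$ in the first case and $|q-z|\le2$ in the second. Its section then lies in the closed disc of radius $2.6$ about $z$. These discs are disjoint, so their complement is connected. Call a cell {\em outer} if its section meets this complement. All vertices of outer cells belong to $P_S$, and any two outer cells are joined by a chain of outer cells with common triangular faces. Tetrahedra and octahedra are infinitesimally rigid \cite{Dehn16}. Hence $u$ agrees with a single infinitesimal isometry $m$ on the vertices of all outer cells.

A ball with horizontal distance at least $\sqrt7$ from $6\cE$ is a vertex of its own cell, which is outer. A ball at $z\pm2\zeta^j$ is a vertex of the outer octahedron at $z\pm3\zeta^j$. The remaining balls of the even layer are those at $z+\zeta^j$. Such a ball touches $z+\zeta^j(2-\zeta)$, $z+\zeta^j(2-\zeta^2)$ and $z+2\zeta^j$, in three linearly independent directions. Thus $u=m$ on the whole even layer. Every ball of the odd layer touches three balls of the even layer in independent directions, so $u=m$ on the slab. Adjacent slabs share a layer, and hence $u$ is trivial.

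{\em The stress.} The constant $1$ is an isotropic stress on the hexagonal close packing. Indeed, the twelve contact vectors $v$ of any ball satisfy $\sum v=0$ and $\sum vv^\top=12I$.

We define a correction $\tau$ for a defect at $(0,t)$. It equals $-1$ on each contact of a removed ball. Its other non-zero values are listed below, up to the symmetries $y\mapsto\zeta y$, $y\mapsto\bar y$ and the reflection in the plane of height $t$. Here ``odd'' refers to height $t$ and ``even'' to height $t+\sqrt2$.
\begin{center}
\begin{tabular}{llc}
first ball & second ball & $\tau$\\ \hline
$1$ (even) & $0$ (odd, inserted) & $1/2$\\
$1$ (even) & $2$ (odd) & $3/2$\\
$-2$ (even) & $-2+\zeta$ (odd) & $1/2$\\
$1$ (even) & $\zeta$ (even) & $2/3$\\
$-2$ (even) & $\zeta$ (even) & $1/2$\\
$-2+\zeta$ (odd) & $2\zeta$ (odd) & $2/3$\\
$-2+\zeta$ (odd) & $-2+\zeta^2$ (odd) & $1/3$
\end{tabular}
\end{center}

We check that $\tau$ satisfies \eqref{eequi}. This is clear at the removed balls and at the inserted ball. Up to symmetry, the other balls involved are $1$, $-2$, $2$ and $-2+\zeta$. The vertical components vanish at the odd balls by reflection symmetry. They vanish at the even balls because $-2+\frac12+\frac32=0$ and $-1+\frac12+\frac12=0$. The horizontal components are as follows, with the removed contacts first and the others in the order of the table:
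\begin{align*}
1:&\quad -1+\tfrac12-\tfrac32+2+0=0,\\
-2:&\quad 1+\tfrac12-\tfrac32=0,\\
2:&\quad -3+3+0=0,\\
-2+\zeta:&\quad (1-\zeta)+\zeta+\tfrac23(-2-\zeta)+\tfrac13(1+2\zeta)=0 .
\end{align*}

Now add to the constant stress the translate of $\tau$ for each site of $S$. Corrections at sites of the same height involve disjoint sets of balls, since $2\sqrt7<6$. Corrections at different heights share only balls of even layers. Hence the sum vanishes on the contacts of removed balls, and it is a stress on $P_S$ with values in $[1/2,5/2]$.

Since $\tau$ has finite support and is in equilibrium, its tensor is
\[
\sum_x x\Big(\sum_y\tau(x,y)(x-y)\Big)^\top=0 .
\]
So each correction changes the sum in \eqref{eiso} by $O(1/r)$, and only $O(r^3)$ corrections contribute. The stress is therefore isotropic, and Proposition \ref{pcrit} applies.
\end{proof}

\section{Stackings in dimensions four to six}\label{slayers}

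Let $d\in\{4,5,6\}$ and $\delta^2=2$. We use the layer construction of lattice theory \cite{CS99}. Let $V:=\{x\in\R^d:\sum_ix_i=0\}$, let $L:=V\cap\Z^d$ be the root lattice $A_{d-1}$, and take $V\times\R$ as the ambient space. Let $f_1,\ldots,f_d$ be the orthogonal projections of the standard basis onto $V$. The shortest vectors of $L$ are the {\em roots} $f_i-f_j$, $i\ne j$.

For $k\in\{1,2\}$ let $H_k$ be the set of sums of $k$ distinct $f_i$. These are the shortest vectors of a coset of $L$, and their squared length is $k(d-k)/d$. The squared covering radius of $L$ is $\lfloor d/2\rfloor\lceil d/2\rceil/d\le3/2$. For these facts see \cite[Chapter 4]{CS99}. Define $h_k>0$ by $h_k^2=2-k(d-k)/d$, so that
\begin{align*}
h_1^2=(d+1)/d,\qquad h_2^2=4/d .
\end{align*}
Given a sequence $(k_i)_{i\in\Z}$ in $\{1,2\}$, we stack translates of $L$. Layer $i+1$ is obtained from layer $i$ by adding $(v,h_{k_i})$ with $v\in H_{k_i}$. Let $\cP_d$ be the family of all translates of such stackings.

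\begin{proposition}\label{players}
Each $P\in\cP_d$ is a saturated and strictly jammed packing.
\end{proposition}

\begin{proof}
Since $(2h_2)^2>2$, the set $P$ is a packing. Its contact vectors are the roots and, between adjacent layers, the vectors $\pm(v,h_k)$ with $v\in H_k$. Every point has squared distance at most $3/2+h_1^2/4<2$ from the nearest layer, so $P$ is saturated.

Let $u$ have zero extensions, and let $\bar u$ be its horizontal part on one layer. On each simplex $\{x+f_1,\ldots,x+f_d\}$ of this layer, $\bar u$ is an infinitesimal isometry of $V$, with linear part $A_x$, say. The roots with indices in a four-element set $J$ span a face-centred cubic lattice. It is tiled by tetrahedra and octahedra and therefore satisfies (J3) in its span. Hence, for distinct $i,j,l\in J$, the number $\langle A_x(f_i-f_l),f_j-f_l\rangle$ does not change when such a root is added to $x$. As $J\supset\{i,j,l\}$ varies, these roots generate $L$. So $A_x$ is constant and $\bar u$ is trivial.

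Consider two adjacent layers at heights $0$ and $h=h_k$. After subtracting an infinitesimal isometry, the horizontal part of $u$ is $0$ on the lower layer and $m(y)=Ay+b$ on the upper one, with $A$ skew-symmetric. The vertical parts $\varphi$ (lower) and $\varphi'$ (upper) satisfy
\begin{align}\label{evert}
h\varphi(y-v)=h\varphi'(y)+\langle m(y),v\rangle,\quad v\in H_k .
\end{align}
Writing a root as $\alpha=v-v'$ with $v,v'\in H_k$, we get
\[
h\big(\varphi(x+\alpha)-\varphi(x)\big)=-\langle m(x+v),\alpha\rangle .
\]
So the second difference of $h\varphi$ along two roots $\alpha,\alpha'$ equals $-\langle A\alpha',\alpha\rangle$. It is symmetric in $\alpha,\alpha'$, which forces $A=0$. Subtracting the infinitesimal rotation $(x,t)\mapsto(tb,-\langle b,x\rangle)/h$, we may assume that $m=0$. By \eqref{evert}, $\varphi$ and $\varphi'$ then equal the same constant. Thus $u$ is trivial on any two adjacent layers, and (J3) follows.

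Give the contacts across a gap of type $k$ the weight $1/(|H_k|h_k)$. Give the contacts within the layer below this gap the weight $(dh_k^2-2)/(d(d-1)h_k)$, which is positive. This is a stress, because the vectors of $H_k$ sum to zero and each gap exerts the vertical force $1$ on every adjacent ball.

We compute the tensor of the layer and the gap, per ball. Its vertical entry is $h_k$ and its mixed entries vanish. By permutation symmetry, its horizontal part is the identity times
\begin{align*}
\frac{2-h_k^2}{(d-1)h_k}+\frac{dh_k^2-2}{(d-1)h_k}=h_k .
\end{align*}
The volume per ball is $h_k$ times the covolume of $L$. Hence the stress is isotropic, and Proposition \ref{pcrit} applies.
\end{proof}

\section{Density fluctuations}\label{sfluct}

We now choose the parameters of our packings at random. A {\em convex body} is a compact convex set $W\subset\R^d$ with interior points. Let $\ell_W(t)$ be the $(d-1)$-dimensional volume of its section at height $t$.

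\begin{lemma}\label{lvar}
Let $\Phi$ be a stationary point process made of horizontal layers, each a translate of a fixed lattice in $\R^{d-1}$ of covolume $a$. Assume that the layers are grouped into consecutive blocks which form a stationary renewal sequence. Assume also that the height $H$ of a block and its number $R$ of layers are bounded, and that $H$ is bounded away from $0$. Put $\rho:=\BE R/\BE H$ and $\theta:=\BE[(R-\rho H)^2]/\BE H$. Then, for each convex body $W$,
\begin{align*}
\lim_{r\to\infty}r^{-(2d-1)}\Var[\Phi(rW)]=\frac{\theta}{a^2}\int\ell_W(t)^2\,dt .
\end{align*}
\end{lemma}

\begin{proof}
Let $y_j$ be the heights of the layers. Counting lattice points in each of the $O(r)$ sections gives, with a deterministic error bound,
\begin{align}\label{ecount}
\Phi(rW)=a^{-1}r^{d-1}\sum_j\ell_W(y_j/r)+O(r^{d-1}).
\end{align}
Define $D$ by $D(0)=0$ and by letting $D(t)-D(t')$ be the number of $y_j$ in $(t',t]$ minus $\rho(t-t')$. This process is centred and has stationary increments.

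Let $t>0$ and number the blocks that begin above height $0$ by $1,2,\ldots$ Let $\nu$ be the first of them to end above $t$. Then $D(t)=\sum_{i\le\nu}(R_i-\rho H_i)+O(1)$, and Wald's identities give $\BE[D(t)^2]\sim\theta t$ as $t\to\infty$. By stationarity of the increments, $r^{-1}\BE[D(rt)D(rt')]$ converges to $\theta(|t|+|t'|-|t-t'|)/2$, boundedly on compact sets. The limit is $\theta$ times the covariance of a two-sided Brownian motion.

The function $\ell_W$ has compact support and is unimodal, so it has bounded variation. Almost surely
\[
\sum_j\ell_W(y_j/r)-\rho r\int\ell_W=-\int D(rt)\,d\ell_W(t).
\]
The variance of this expression is therefore asymptotic to $\theta r\int\ell_W^2$. The error in \eqref{ecount} is of smaller order than the resulting standard deviation.
\end{proof}

\begin{theorem}\label{tmain}
Let $d\in\{2,\ldots,6\}$. There is a stationary and ergodic random packing $\Phi$ of identical balls in $\R^d$ which is almost surely saturated and strictly jammed, and such that
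\begin{align*}
\lim_{r\to\infty}r^{-(2d-1)}\Var[\Phi(rW)]
\end{align*}
exists and lies in $(0,\infty)$ for each convex body $W$. In particular, $\Phi$ is hyperfluctuating.
\end{theorem}

\begin{proof}
We construct $\Phi$ as a random element of $\cP_d$. It is then saturated and strictly jammed by Propositions \ref{pplane}, \ref{pspace} and \ref{players}.

Let first $d\ne3$. Choose the $N_i$ (for $d=2$) or the $k_i$ (for $d\ge4$) independently and uniformly from their two values. Place the grains, or the layers, according to the associated stationary renewal process. For $d=2$, choose one of the two alternating sequences of types by a fair coin. Finally, apply a horizontal shift which is uniform modulo the lattice of a layer. The result is stationary.

An invariant event does not depend on the horizontal shift. The vertical flow is a suspension of an i.i.d.\ sequence, extended by a two-cycle if $d=2$. It is ergodic because an i.i.d.\ sequence is mixing. Hence $\Phi$ is ergodic.

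For $d=2$ a block has $R=N+1$ rows and height $H=\sqrt3\,(N+2\sqrt2-1)$. For $d\ge4$ we have $R=1$ and $H\in\{h_1,h_2\}$. In both cases $R/H$ takes two different values. So $\theta>0$, and Lemma \ref{lvar} gives the assertion.

Let now $d=3$. Let $\eta$ be a Poisson process of planes $\{y:\langle y,\omega\rangle=t\}$ with intensity measure $\gamma\,dt\,d\omega$, where $\gamma>0$ and $d\omega$ is the uniform distribution on the unit sphere. Let $S$ be the set of sites $x\in\Gamma$ such that some plane of $\eta$ meets $B(x,1)$. Put $\Phi:=P_S+U$, where $U$ is independent of $\eta$ and uniform in a fundamental cell of the lattice $\Gamma-\Gamma$. Since $\eta$ is stationary and mixing \cite[Theorem 10.5.3]{SW08}, $\Phi$ is stationary and ergodic.

The planes meeting a unit ball have measure $2\gamma$. Those meeting two unit balls with centres at distance $l\ge2$ have measure $\gamma\int_0^1(2-lt)_+\,dt=2\gamma/l$. So for distinct sites at distance $l$, the indicators of belonging to $S$ have covariance
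\begin{align*}
e^{-4\gamma}\big(e^{2\gamma/l}-1\big)=2\gamma e^{-4\gamma}\,l^{-1}+O(l^{-2}).
\end{align*}
Each defect removes two balls in total. Up to a deterministically bounded error $O(r^2)$, the number $\Phi(rW)$ is therefore a constant times $r^3$ minus twice the number of points of $S$ in $rW$. The sites have density $\beta:=1/(36\sqrt6)$. Summing the covariances, we obtain
\begin{align*}
\lim_{r\to\infty}r^{-5}\Var[\Phi(rW)]=8\gamma e^{-4\gamma}\beta^2\int_W\int_W\frac{dx\,dy}{|x-y|},
\end{align*}
which is positive and finite.
\end{proof}

Proposition \ref{pspace} allows an arbitrary set of defects. Hence the failure of the conjecture in $\R^3$ does not depend on long-range correlations between them.

\begin{theorem}\label{tfinite}
Let $q\in(0,1)$, and let $S$ contain each site of $\Gamma$ independently with probability $q$. With $U$ and $\beta$ as above, $\Phi:=P_S+U$ is a stationary, ergodic, saturated and strictly jammed packing, and the limit \eqref{esigma} equals $4\beta q(1-q)$.
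\end{theorem}

\begin{proof}
Only the variance needs proof. Given $U$, the number $\Phi(B_r)$ is a constant plus independent contributions of the sites. A defect contributes $-2$ if it lies well inside $B_r$ and $0$ if it lies well outside. The remaining $O(r^2)$ sites have bounded contributions. Thus
\begin{align*}
\BE[\Var[\Phi(B_r)\mid U]]=4q(1-q)\beta\,V_3(B_r)+O(r^2).
\end{align*}
The conditional mean $\BE[\Phi(B_r)\mid U]$ is the mass of $B_r-U$ under a fixed periodic measure, whose Fourier coefficients are bounded. The squared Fourier transform of the indicator of $B_r$ is at most $cr^2|k|^{-4}$ at the frequency $k$. By Parseval's identity, the conditional mean has variance $O(r^2)$.
\end{proof}

\begin{remark}\rm
Every bounded part of a packing in $\cP_d$ also occurs in a periodic member of $\cP_d$. By Remark \ref{rdef}, our examples are thus local limits of saturated packings that are strictly jammed under periodic boundary conditions, for all of their period lattices. For $d=2$ and large $n$, and for $d=3$ and small $\gamma$ or $q$, their density is arbitrarily close to that of the triangular packing and of the hexagonal close packing, respectively.
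\end{remark}

\begin{remark}\rm
The planar example is also strongly rigid in the sense of \cite{KL22}. A row that meets a convex body $K$ has a point outside $K$ within distance $14$ of $K$, and this point determines the row. So $\Phi\cap K$ can be read off from a shell of fixed width around $K$.
\end{remark}

\section{Concluding remarks}

Saturation and strict jamming do not imply hyperuniformity in dimensions two to six. In two and three dimensions this remains true for densities arbitrarily close to the optimal one. As with the probabilistic rigidity in \cite{KL22}, the constraints fix each defect but leave the number of defects free.

Our results do not cover $d\ge7$, where one would need other saturated layers. They also do not decide whether maximally random jammed packings are hyperuniform. Those packings are amorphous and isostatic, whereas ours are built from pieces of crystals and have redundant contacts. What the examples show is that a proof for amorphous packings must use more than jamming and saturation. It would be interesting to know whether isostaticity suffices, and whether there are counterexamples that are isotropic and mixing.

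\end{document}
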